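\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bS}{\mathbb S}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sT}{\mathsf T}
\newcommand{\sa}{\mathsf a}
\newcommand{\sq}{\mathsf q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ep}{\epsilon}
\newcommand{\jt}{\langle t\rangle}

\title{Minimal products of spheres from capped tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

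\begin{document}

\begin{abstract}
We embed $\bS^d\times\bS^p\times\bS^q\times\bS^r$ as a minimal hypersurface of the round sphere whenever $p,q,r$ are large and $1\le d\le\frac7{10}\min\{p,q,r\}$. This realizes at least $70\%$ of all products of four spheres. For every larger number of factors, we realize a positive proportion of all products. The hypersurfaces are tubes, generated by a nearly resonant Jacobi field, which close up in a cap at one end only. The cap solves an elliptic regularization of mean curvature flow.
\end{abstract}

\maketitle

\section{Introduction}

Every product of spheres embeds smoothly as a hypersurface of a sphere. The question of which products embed \emph{minimally} goes back to Hsiang--Lawson~\cite{HL} and Hsiang--Hsiang~\cite{HH}. We answer it affirmatively for most products of four spheres, and for a positive proportion of the products with any greater number of factors.

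For two factors, the Clifford hypersurfaces give all dimensions. Carlotto--Schulz~\cite{CS} constructed minimal embeddings of $\bS^p\times\bS^p\times\bS^1$ and of $\bS^p\times\bS^p\times\bS^p\times\bS^1$. Firester--Tsiamis~\cite{FT1} obtained $\bS^p\times\bS^q\times\bS^1$ for all $p,q$ from capillary cones, and asked for more general examples with four spherical factors. Their result was extended to isoparametric foliations by Lai--Wei~\cite{LW} and in~\cite{FT2}. The work closest to ours is that of Zhang~\cite{Zh}, who constructed area-minimizing hypercones with links $\bS^{2j-2}\times\bS^{p_1}\times\dots\times\bS^{p_{2j}}$ for large $p_i$. In the products with three or more factors known to us, either the dimension of one factor is fixed by the number of factors, or the dimensions are tied to the multiplicities of an isoparametric foliation. The dimension vectors realized in this way have density zero.

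Our first result removes this restriction for four factors.

\begin{theorem}\label{thm:four}
There is an $N$ such that $\bS^d\times\bS^p\times\bS^q\times\bS^r$ has a minimal embedding in $\bS^{d+p+q+r+1}$ whenever
\[
p,q,r\ge N\qquad\text{and}\qquad 1\le d\le\tfrac7{10}\min\{p,q,r\}.
\]
\end{theorem}

The construction works with any number of factors.

\begin{theorem}\label{thm:many}
For every $k\ge3$ there are $c_k>0$ and $N_k$ such that $\bS^d\times\bS^{q_1}\times\dots\times\bS^{q_k}$ embeds as a minimal hypersurface of the round sphere whenever
\[
q_1\ge N_k,\qquad k-2\le d\le c_kq_1,\qquad q_1\le c_kq_i\quad(2\le i\le k).
\]
\end{theorem}

\begin{corollary}\label{cor:density}
For every $j\ge4$, the vectors $(n_1,\dots,n_j)\in\mathbb N^j$ for which $\bS^{n_1}\times\dots\times\bS^{n_j}$ embeds as a minimal hypersurface of the round sphere have positive lower density. For $j=4$ the lower density is at least $\frac7{10}$.
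\end{corollary}

We do not settle the whole problem. The constants $N,N_k$ are not effective, and the theorems do not reach tori, products of three spheres, or products whose factors all have nearly the same dimension.

The starting point is a minimal $\bS^{k-2}\times\bS^L\times\bS^{p_2}\times\dots\times\bS^{p_k}$ of the kind found in~\cite{Zh}. In high dimensions, its profile in the orbit space is close to a round self-shrinker. We break the symmetry of $\bS^L$ to $O(l)\times O(L+1-l)$. A quartic spherical harmonic on $\bS^L$ is then almost a Jacobi field, with an error of size $1/L$. If this error is negative, it is balanced by the quadratic terms of the equation, and the profile shrinks as it moves toward either singular orbit in $\bS^L$. When $l$ is small enough compared with $L$, the profile reaches one singular orbit and collapses before reaching the other. This replaces $\bS^{k-2}\times\bS^L$ by $\bS^{k-2+l}\times\bS^{L-l}$.

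Several of the ideas come from elsewhere. The quadratic mode is the one that governs ancient ovals in mean curvature flow~\cite{ADS}, and the cap is an elliptic regularization in the sense of Evans--Spruck and Ilmanen~\cite{ES,Il}. Sz\'ekelyhidi~\cite{Sz} deformed the link of a cylindrical cone along a Jacobi field whose obstruction is nonlinear. The probabilistic proof of a Schauder estimate in Lemma~\ref{lem:linear} is in the spirit of Krylov--Priola~\cite{KP}.

\section{Construction of capped tubes}

Fix $k\ge3$ and put $m=k-2$. Let $p_1=L,p_2,\dots,p_k$ be positive integers with sum $P$, and let $1\le l\le L/2$. We work in the sphere of radius $\sqrt{2P}$ in $\bigoplus_i\bR^{p_i+1}$. Write $r_i$ for the norm of the $i$-th component, and set
\[
X=\{r\in(0,\infty)^k:|r|^2=2P\},\qquad f=-\sum_ip_i\log r_i,\qquad h_i=\frac{2p_i}{r_i^2}.
\]
Let $F\subset\bR^l\oplus\bR^{L+1-l}$ be the sphere of radius $\sqrt{2L}$. The set where all $r_i>0$ is $X\times F\times\prod_{i\ge2}\bS^{p_i}$, with metric $g_X+h_1^{-1}g_F+\sum_{i\ge2}r_i^2g_{\bS^{p_i}}$. For a function $\Phi$ on $X\times F$ we define
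\[
\cH[\Phi]=\Delta\Phi-\nabla^2\Phi(n,n),\qquad n=\frac{\nabla\Phi}{|\nabla\Phi|},\qquad \Delta=\Delta_f+h_1\Delta_F,
\]
where $\Delta_f=\Delta_X-\nabla f\cdot\nabla$ and the Hessian is taken in the sphere. A regular level set of $\Phi$ is minimal exactly when $\cH[\Phi]$ vanishes on it. We will use the \emph{touching principle}: if $\Phi\ge0$ on a minimal hypersurface, with $\Phi=0$ and $\nabla\Phi\ne0$ at an interior point, then $\cH[\Phi]\ge0$ at that point.

All functions on $F$ will be $O(l)\times O(L+1-l)$-invariant. For $y=(y_1,y_2)\in F$ put $s=|y_1|^2/|y|^2$ and $\bar s=l/(L+1)$, and introduce
\[
t=(s-\bar s)\sqrt{\frac{L+1}{2\bar s(1-\bar s)}}\in[-t_-,t_+],\qquad t_\mp^2=\frac{L+1}2\lambda^{\pm1},\qquad\lambda=\frac l{L+1-l}.
\]
Then $t_-^2\ge l/2$, and
\begin{equation}\label{eq:fibre}
\Delta_F=\tfrac{L+1}L\big(\sa\,\partial_t^2-t\partial_t\big),\qquad\sa=(1+t/t_-)(1-t/t_+)\le C\jt,\qquad \jt=\sqrt{1+t^2}.
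\end{equation}
The first two monic polynomial eigenfunctions of $-\Delta_F$ are $Y_1=t$ and $Y_2=t^2+O(\jt)$, with eigenvalues
\[
\mu_1=1+1/L,\qquad\mu_2=2+6/L.
\]
We also use the distance $\varrho$ in $F$ from $\{s=0\}$, and write primes for $\varrho$-derivatives. Thus $\Delta_F=\partial_\varrho^2-b(\varrho)\partial_\varrho$, where
\[
b=\frac1{\sqrt{2L}}\Big((L-l)\tan\frac{\varrho}{\sqrt{2L}}-(l-1)\cot\frac{\varrho}{\sqrt{2L}}\Big),\qquad b'\ge\frac14,\qquad b>0\ \text{ for }t>0.
\]

\subsection{Topology of capped tubes}\label{sec:topology}

A \emph{capped tube} is a smooth embedded invariant hypersurface in $X\times\{s<1\}$ consisting of two pieces. The \emph{cap} is a graph $\varrho=U(x)>0$ over a smoothly embedded closed ball $\Omega\subset X$. The \emph{tube} is the image of an embedding
\[
(\omega,\varrho)\mapsto(\Psi(\omega,\varrho),\varrho),\qquad\omega\in\partial\Omega,\quad0\le\varrho\le U(\omega),
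\]
where $\Psi(\omega,U(\omega))=\omega$ and $\Psi$ is smooth as an invariant map on $\partial\Omega\times F$.

The set $\{s<1\}\subset F$ is the product of an open $l$-ball and $\bS^{L-l}$. Apart from the factor $\bS^{L-l}$, the cap is $\Omega\times\bS^{l-1}$ and the tube is $\partial\Omega\times D^l$. They are glued by the identity of $\partial\Omega\times\bS^{l-1}$, which gives $\partial(\Omega\times D^l)$. The corresponding hypersurface of the sphere is therefore diffeomorphic to
\begin{equation}\label{eq:type}
\bS^{m+l}\times\bS^{L-l}\times\bS^{p_2}\times\dots\times\bS^{p_k}.
\end{equation}

\subsection{The model hypersurface and its spectrum}

From now on $p_i\ge L/2$ for all $i$. Put $\ep_i=p_i^{-1/2}$, $\ep=\ep_1$ and $Z=1/P$. We use normal coordinates $x\in E=\{x\in\bR^k:\sum\sqrt{p_i}x_i=0\}$ on $X$, centred at the point $r_i=\sqrt{2p_i}$. Let $e_i$ be the projection of the $i$-th coordinate vector to $E$, so that $\langle e_i,e_j\rangle=\delta_{ij}-Z\sqrt{p_ip_j}$. Let $\sT=\sum\ep_ie_i^{\otimes3}$, with trace $\tau=\sum\ep_ie_i$ and trace-free part $\mathring\sT$. On a fixed ball, in every $C^j$ norm, the metric is Euclidean up to $O(\ep^2)$, and
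\begin{equation}\label{eq:expand}
\begin{gathered}
f=f(0)+\tfrac12|x|^2+f_3+O(\ep^2),\qquad f_3=-\tfrac1{6\sqrt2}\sT(x,x,x),\\
h_i=1-\sqrt2\ep_ix_i+\tfrac32\ep_i^2x_i^2+\tfrac12Z|x|^2+O(\ep^3).
\end{gathered}
\end{equation}
Let $S\subset E$ be the $m$-sphere of radius $\sqrt m$. The eigenvalues of $-\Delta_S$ are $j(j+m-1)/m$, and none of them equals $2$.

\begin{lemma}\label{lem:spectrum}
For large $L$ there is a hypersurface $\Sigma\subset X$, within $O(\ep)$ of $S$ in every $C^j$ norm, such that $\Sigma\times F$ is minimal. Let $\cJ+h_1\Delta_F$ be the Jacobi operator of $\Sigma\times F$. Let $\delta_0$ be the top eigenvalue of $\cJ-\mu_2h_1$, and let $\delta_1,\dots,\delta_{m+1}$ be the eigenvalues of $\cJ-\mu_1h_1$ that tend to zero.
\begin{enumerate}[$(i)$]
\item If $k=3$, then
\[
L\delta_0=-\frac92+\frac38\Big(1+\frac L{p_2}+\frac L{p_3}-\frac LP\Big)+O(\ep),\qquad
-C\le L\delta_j\le\frac{41}{84}\max\Big\{\frac L{p_2},\frac L{p_3}\Big\}-\frac{13}{14}+O(\ep)
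\]
for $j=1,2$.
\item For any $k$, if $L\to\infty$ and $L/p_i\to0$ for $i\ge2$, then every $L\delta_j$, $0\le j\le m+1$, has a finite negative limit.
\end{enumerate}
\end{lemma}

\begin{proof}
The equation is $H=\langle\nabla f,\nu\rangle$. In the limit $\ep=0$ it is solved by $S$, with invertible linearization $\Delta_S+2$. So $\Sigma$ exists by the implicit function theorem. We have $\cJ=\Delta_f^\Sigma+\mathcal V$, where
\[
\mathcal V=|A|^2+\nabla^2f(\nu,\nu)+\tfrac m2Z,\qquad\nabla^2f(\nu,\nu)=\tfrac12+\tfrac12\sum h_i\nu_i^2,
\]
and $\nu_i$ are the components of $\nu$ in $\bR^k$. The usual equations for the position and the normal of a minimal hypersurface in a sphere become
\begin{equation}\label{eq:exact}
\Delta_f^\Sigma r_i=\tfrac12(h_i-1-mZ)r_i,\qquad\cJ\nu_i=\tfrac12(h_i+1+mZ)\nu_i.
\end{equation}
We write $\bE$ for the average with respect to $e^{-f}d\Sigma$, put $\Pi=(m+1)(m+3)$, and write $x_a=\langle x,a\rangle$, $\nu_a=\langle\nu,a\rangle$, $\tau_a=\langle\tau,a\rangle$ for $a\in E$.

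\smallskip\noindent\textbf{Step 1: first order.}
On $S$ we split $f_3=f^{(1)}+f^{(3)}$ into spherical harmonics. Then $f^{(1)}=-\frac m{2\sqrt2(m+3)}\langle\tau,x\rangle$, and the mean squares of the two parts are
\[
N_1=\frac{m^3|\tau|^2}{8(m+3)\Pi},\qquad N_3=\frac{m^3|\mathring\sT|^2}{12(m+5)\Pi}.
\]
Write $\Sigma$ as $x=(\sqrt m+u)\omega$ with $|\omega|=1$. Up to $O(\ep^2)$ we have $-(\Delta_S+2)u=3f_3/\sqrt m$. Hence, to the same order, $\nu=\omega-\nabla u$, the weighted measure is proportional to $(1-f_3)d\omega$, and
\[
\sqrt m\,u=-3f^{(1)}+\tfrac{3m}{m+6}f^{(3)},\qquad f|_\Sigma=\text{const}-2f^{(1)}+\tfrac{4m+6}{m+6}f^{(3)},\qquad
\mathcal V=2+\tfrac6mf^{(1)}+\tfrac{18(m+4)}{m(m+6)}f^{(3)}.
\]
Integrating polynomials over the sphere gives, with $\beta_m=\frac{m^2(7m+15)}{(m+5)(m+6)}$,
\begin{equation}\label{eq:moment}
\sqrt2\,\Pi\,\bE[x_a\nu_v\nu_w]=\beta_m\mathring\sT(a,v,w)+\frac{m\big((m+9)\tau_a\langle v,w\rangle-2m\tau_v\langle a,w\rangle-2m\tau_w\langle a,v\rangle\big)}{2(m+3)}+O(\ep^2).
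\end{equation}
We also record $\nu_i=\nu_{e_i}-Z\sqrt{mp_i/2}+O(\ep^2)$, and
\[
|\tau|^2=\sum\ep_i^2-k^2Z,\qquad\mathsf s:=\sum\ep_i^2|e_i|^4=|\tau|^2+(m+1)^2Z,\qquad|\mathring\sT|^2=\tfrac m{m+3}|\tau|^2+m(m+1)Z.
\]
In the next two steps, all identities hold up to $O(\ep^3)$.

\smallskip\noindent\textbf{Step 2: the top eigenvalue.}
Second order perturbation theory gives
\[
\delta_0=\bE[\mathcal V-\mu_2h_1]+\bE\big[\mathcal V_1(-\Delta_S)^{-1}\mathcal V_1\big],\qquad\mathcal V_1=\tfrac6mf^{(1)}+2\sqrt2\ep x_1+\tfrac{18(m+4)}{m(m+6)}f^{(3)}.
\]
The second term equals
\[
\frac{36}{m^2}N_1+\frac{108(m+4)^2}{m(m+2)(m+6)^2}N_3+\frac{8m}{m+1}(\ep^2-Z)-\frac{12m}\Pi(\ep^2-kZ).
\]
Stationarity of $\Sigma$ under the field $\nabla f$ gives $\bE H^2=\bE[\Delta_Xf-\nabla^2f(\nu,\nu)-|\nabla^\Sigma f|^2]$. Therefore
\[
\bE\mathcal V=\bE|\mathring A|^2+\tfrac1m\bE\Delta_Xf+\tfrac{m-1}m\bE\nabla^2f(\nu,\nu)-\tfrac1m\bE|\nabla^\Sigma f|^2+\tfrac m2Z.
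\]
The required averages are
\begin{align*}
\bE h_i&=1+mZ+\tfrac m{m+1}(\ep_i^2-Z),&\bE\Delta_Xf&=m+1+\tfrac m{2(m+1)}|\tau|^2+kmZ,\\
\bE|\mathring A|^2&=\tfrac{54(m-1)(m+2)(m+3)}{m^2(m+6)^2}N_3,&\bE|\nabla^\Sigma f|^2&=4N_1+\tfrac{12(m+2)(2m+3)^2}{m(m+6)^2}N_3,
\end{align*}
\[
\bE\nabla^2f(\nu,\nu)=1+\tfrac{6(m-3)}{m^2}N_1-\tfrac{6(7m+15)}{m(m+6)}N_3+\tfrac{9m}{4\Pi}\mathsf s+\tfrac{5m}4Z.
\]
The first follows from $\bE[\Delta^\Sigma_f\log r_i]=0$ and~\eqref{eq:exact}, and the second from $\Delta_Xf=\frac m2+\frac12\sum h_i$. The third and fourth follow from Step 1, using the Bochner formula for $u$ in the third. The last follows from~\eqref{eq:expand} and~\eqref{eq:moment}. In the sum, the coefficient of $N_1$ is $2(m+3)^2/m^3$ and that of $N_3$ is $-\frac{36(m-1)(m+3)}{m(m+2)(m+6)}$. We obtain
\begin{equation}\label{eq:delta0}
\delta_0=\frac{3m}\Pi\mathsf s-\frac{3m^2(m-1)|\mathring\sT|^2}{(m+1)(m+2)(m+5)(m+6)}-\frac{6(\ep^2+mZ)}{m+1}-\frac{12m}\Pi(\ep^2-kZ).
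\end{equation}
For $m=1$ this is the formula in $(i)$. In case $(ii)$ we have $L\mathsf s\to1$ and $LZ\to0$, so the limit of $L\delta_0$ is at most $-(15m+18)/\Pi$.

\smallskip\noindent\textbf{Step 3: the other eigenvalues.}
Let $v\in E$ be a unit vector. By~\eqref{eq:exact},
\[
R_v:=(\cJ-\mu_1h_1)\nu_v=\tfrac12\sum v_i(h_i-1)\nu_i-(h_1-1)\nu_v+\big(\tfrac m2Z-\ep^2\big)\nu_v.
\]
Its first order part $R_v^1=\sqrt{m/2}\,\big(2\ep\,\omega_1\omega_v-\sT(v,\omega,\omega)\big)$ contains only harmonics of degrees $0$ and $2$. By second order perturbation theory, $\delta_1,\dots,\delta_{m+1}$ are the eigenvalues of the quadratic form
\[
D(v)=(m+1)\Big(\bE[\nu_vR_v]+\bE\big[R^1_v(-\Delta_S-1)^{-1}R^1_v\big]\Big).
\]
Put $\sq=\sum\ep_i^2v_i^2$ and $\mathsf y=\ep v_1$. Then
\[
\sT(v,v,\tau)=\sq-kZ,\qquad\ep\sT(v,v,e_1)=\mathsf y^2-Z,\qquad|\sT(v,\cdot,\cdot)|^2=\sq-2Z,\qquad\ep\tau_{e_1}=\ep^2-kZ.
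\]
The two terms in $D(v)/(m+1)$ are, respectively,
\begin{gather*}
\sqrt2\ep\,\bE[x_1\nu_v^2]-\frac1{\sqrt2}\sum\ep_iv_i\bE[x_i\nu_{e_i}\nu_v]+\frac{9m(\sq-Z)}{4\Pi}-\frac{3m(\ep^2-Z+2\mathsf y^2)}{2\Pi}+\frac{3mZ-4\ep^2}{4(m+1)},\\
\frac{m^2(\sq-2\mathsf y^2+2\ep^2)}{(m+2)\Pi}-\frac{m(m+6)(\tau_v-2\mathsf y)^2}{2(m+2)\Pi}.
\end{gather*}
We now insert~\eqref{eq:moment}. For $m=1$ the result is
\[
D(v)=\tfrac{41}{84}\big(\sq-2\mathsf y^2-\tfrac12(\tau_v-2\mathsf y)^2\big)-\tfrac{13}{14}\ep^2,
\]
which proves $(i)$. In case $(ii)$ we have $\sq=\mathsf y^2+o(\ep^2)$ and $\tau_v=\mathsf y+o(\ep)$, and the result is
\[
-(m+3)LD(v)=4+\frac{9+\beta_m}{m+3}-\frac8{m+2}+\frac{m(7m+18)-(m+2)\beta_m}{2(m+3)}\,v_1^2+o(1).
\]
The constant term is positive. So is the coefficient of $v_1^2$, because $(m+2)\beta_m<m(7m+15)$.
\end{proof}

\subsection{Analysis of the tube equation}

For the rest of this section we consider a sequence of parameters with $L\to\infty$, along which $l$ is constant or tends to infinity, and
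\begin{equation}\label{eq:H}\tag{H}
L\delta_0\to-4\kappa<0,\qquad L\delta_j\to\bar\delta_j\in\bR\setminus\{0\}\ \ (1\le j\le m+1),\qquad\lambda\to\lambda_\infty<\min\{\kappa,1/\kappa\}.
\end{equation}
All statements hold far enough along the sequence, and constants do not depend on $L$ unless we say so.

Put $\Theta=1+8/l$ if $l$ is constant and $\Theta=1$ otherwise, and let $\alpha_*=2\kappa/\Theta$. If $\lambda_\infty>0$ then $\Theta=1$. So by~\eqref{eq:H} we can fix $0<\eta<\min\{\alpha_*,1\}/10$ with
\begin{equation}\label{eq:room}
(\alpha_*+2\eta)\ep^2t_-^2\le1-2\eta,\qquad(\alpha_*-2\eta)\ep^2t_+^2\ge1+\eta.
\end{equation}
The first inequality will let the tube reach $\{s=0\}$. The second will make it close up before $\{s=1\}$. We use three intermediate scales,
\[
t_1=\ep^{-1/2},\qquad t_2=\ep^{-11/20},\qquad t_3=\ep^{-3/5}.
\]

Let $\psi_0,\dots,\psi_{m+1}$ be orthonormal eigenfunctions for $\delta_0,\dots,\delta_{m+1}$. We may assume that $\psi_0=1+O(\ep)$ and that the other $\psi_j$ converge to linear functions. We identify $\Sigma$ with $S$ by radial projection. Use $(\omega,G)\in\Sigma\times[-\frac12,1-\eta]$ as coordinates for the point
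\[
\exp_\omega\big(-\sqrt m\,(1-\sqrt{1-G})\,\psi_0\nu\big)\in X.
\]
Extend $G$ to the enclosed ball so that $G=1-|x|^2/m+O(\ep)$ in every $C^j$ norm.

A tube is a graph $G=V(\omega,t)$. It is minimal when $\cM(V):=\cH[V-G]$ vanishes on it. The operator $\cM$ is elliptic, and it is a smooth function of $\omega$ and of
\[
\mathbf jV=(V,\nabla V,\nabla^2V,V',\nabla V',V'',\Delta_FV),
\]
where $\nabla$ now refers to $S$. We have $\cM(0)=0$, and the linearization at $0$ is
\[
\cL=\psi_0^{-1}(\cJ+h_1\Delta_F)\psi_0.
\]
As a function of $(\omega,\mathbf jV)$, locally in every $C^j$ norm, $\cM$ differs by $O(\ep)$ from the operator computed with the Euclidean metric, $f=|x|^2/2$, $h_1=1$ and $G=1-|x|^2/m$. That operator is
\begin{equation}\label{eq:M0}
\cM_0(V)=\Delta_FV+\frac{\Delta_SV}{1-V}+2V+\frac2mn_F^2-\operatorname{Hess}V(n,n).
\end{equation}
Here $n_F$ is the $\varrho$-component of $n$, and $V$ is extended to be $0$-homogeneous in $x$. The last two terms are at least quadratic in the derivatives of $V$ and do not involve $\Delta_FV$. The quadratic part of $\cM_0$ at $0$ is
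\begin{equation}\label{eq:Q0}
Q_0(V)=V\Delta_SV+|\nabla V|^2+\tfrac12(V')^2.
\end{equation}

Let $\chi(t)$ be a cutoff function, equal to $1$ for $t\le t_3$ and to $0$ for $t\ge2t_3$. The operator
\[
\tM=\cL+\chi(\cM-\cL)
\]
acts on functions on all of $S\times F$. The operator $\cL$ is symmetric for the probability measure proportional to $\psi_0^2e^{-f}d\Sigma\,dF$, whose inner product we denote by $(\cdot,\cdot)$. The functions
\[
K_0=Y_2,\qquad K_j=(\psi_j/\psi_0)Y_1\quad(1\le j\le m+1)
\]
are orthogonal and satisfy $\cL K_j=\delta_jK_j$. Fix a cutoff $\chi_0(t)\ge0$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

Let $\cY_J$ be the space of continuous functions with
\[
\|g\|_{\cY_J}=\sup_t\jt^{-J}\|g(\cdot,t)\|_{C^{1/2}(S)}<\infty,
\]
and let $\cX_J$ be the space of $C^2$ functions with norm $\|z\|_{\cX_J}=\|\mathbf jz\|_{\cY_J}$. By~\eqref{eq:fibre}, the weight $W=\jt^J$ with $J\ge3$ satisfies
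\begin{equation}\label{eq:weight}
|W'|\le C_JW,\qquad(\Delta_F+2)W\le-\tfrac12W\quad\text{for }|t|\ge C_J.
\end{equation}
In particular, all moments of $t$ on $F$ are bounded uniformly in $L$.

\begin{lemma}\label{lem:linear}
Let $\frac12\le\gamma(t)\le C$ be continuous, with $\gamma\to1$ locally uniformly along the sequence. Put $\cL_*=\Delta_F+\gamma\Delta_S+2$, and fix $J\ge3$. For each $g\in\cY_J$ there are unique $z\in\cX_J$ and $c\in\bR^{m+2}$ with
\[
\cL_*z=g+\chi_0\sum c_jK_j,\qquad(z,K_j)=0\quad\text{for all }j.
\]
They satisfy $\|z\|_{\cX_J}+|c|\le C_J\|g\|_{\cY_J}$.
\end{lemma}

\begin{proof}
We first show that $\Lambda-\Delta_F-\gamma\Delta_S:\cX_J\to\cY_J$ has a uniformly bounded inverse, for a large constant $\Lambda$. Let $y_\sigma$ be the diffusion on $F$ generated by $\Delta_F$, and put $\Gamma_\sigma=\int_0^\sigma\gamma(y_{\sigma'})\,d\sigma'\ge\sigma/2$. The solution with right side $g$ is
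\[
z(\cdot,y)=\mathbf E_y\int_0^\infty e^{-\Lambda\sigma}e^{\Gamma_\sigma\Delta_S}g(\cdot,y_\sigma)\,d\sigma.
\]
Normalize $\|g\|_{\cY_J}=1$. By~\eqref{eq:weight}, $\mathbf E_yW(y_\sigma)\le e^{C_J\sigma}W(y)$, so $|z|\le CW$. The heat kernel bound $\|\Delta_S^2e^{\sigma\Delta_S}g\|_\infty\le C\sigma^{-7/4}\|g\|_{C^{1/2}}$ gives $|\Delta_S^2e^{\sigma\Delta_S}z|\le C\sigma^{-3/4}W$. By the semigroup characterization of H\"older spaces, $\|z(\cdot,t)\|_{C^{2,1/2}}\le CW$. The equation then bounds $g_1=\Delta_Fz$ in $\cY_J$.

Next we integrate $z''-bz'=g_1$, starting from the right endpoint where $b\ge0$ and from the left endpoint where $b\le0$. Since $b'\ge\frac14$ and $|W'|\le CW$,
\[
\|z'\|_{C^{1/2}}\le CW\int_0^\infty e^{C\sigma-|b|\sigma-\sigma^2/8}\,d\sigma\le\frac{CW}{1+|b|}.
\]
This bounds $z'$ and $z''$, and $\nabla z'$ is bounded by interpolation. The claim follows. It shows that the problem in the lemma is Fredholm of index zero. By interpolation it also gives
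\begin{equation}\label{eq:schauder}
\|z\|_{\cX_J}\le C\big(\|\cL_*z\|_{\cY_J}+\sup|z|/W\big).
\end{equation}

It remains to bound $\sup|z|/W+|c|$ by $C\|g\|_{\cY_J}$. If this fails, there are solutions with $\sup|z|/W+|c|=1$ and $g\to0$. By~\eqref{eq:schauder} they converge locally, after passing to a subsequence, to a solution of polynomial growth of
\[
(\mathcal D+\Delta_S+2)z=\chi_0\sum c_jK_j.
\]
Here $\mathcal D$ is the limit of~\eqref{eq:fibre}. It is a Laguerre operator if $l$ is constant, and the Hermite operator otherwise. In both cases its eigenvalues are $0,-1,-2,\dots$, and they are simple. So the kernel of $\mathcal D+\Delta_S+2$ is spanned by the limits of the $K_j$. Pairing with these gives $c=0$, and orthogonality then gives $z=0$. Thus $z/W\to0$ on $\{|t|\le C_J\}$. By~\eqref{eq:weight} and the maximum principle, $z/W\to0$ everywhere, a contradiction.
\end{proof}

We parametrize tubes by $\xi=(\alpha,\theta)$ in the set $\mathcal B=\{|\alpha-\alpha_*|\le\eta,\ |\theta|\le\eta\}\subset\bR\times\bR^{m+1}$. A continuous function $\fe$ is an \emph{admissible source} if it is supported in $\{t\ge t_2/2\}$ and $\|\fe\|_{\cY_0}\le\ep^5$.

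\begin{proposition}\label{prop:tube}
For $\xi\in\mathcal B$ and an admissible source $\fe$, there is a unique
\[
V_{\xi,\fe}=\ep^2\Big(\alpha K_0+\sum_{j\ge1}\theta_jK_j\Big)+z,\qquad(z,K_j)=0,\qquad\|z\|_{\cX_3}\le C\ep^4,
\]
which solves $\tM(V_{\xi,\fe})=\fe+\chi_0\sum c_iK_i$ for some $c$. It depends continuously on $(\xi,\fe)$. Moreover:
\begin{enumerate}[$(i)$]
\item $\|V_{\xi,\fe}-V_{\xi,0}\|_{\cX_J}\le C_Jt_2^{-J}$ for every $J\ge3$.
\item The vector $\mathcal R(\xi,\fe)$ with components $\ep^{-4}(\chi_0\sum c_iK_i,K_j)/(K_j,K_j)$ vanishes only if $c=0$. It converges, uniformly in $(\xi,\fe)$, to
\[
\big(\alpha(2\Theta\alpha-4\kappa),\ \bar\delta_1\theta_1,\dots,\bar\delta_{m+1}\theta_{m+1}\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Write $V_*=\ep^2(\alpha K_0+\sum\theta_jK_j)$, and let $\|z\|_{\cX_3}\le C\ep^4$. On the support of $\chi$ we have $|t|\le C/\ep$. There, by~\eqref{eq:room},
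\[
V_*+z=\alpha\ep^2Y_2+O(\ep)\in[-o(1),1-\eta].
\]
The entry $\Delta_F(V_*+z)$ of $\mathbf j(V_*+z)$ is bounded, and all the other derivatives are $o(1)$. By~\eqref{eq:M0}, the linearization of $\tM$ at $V_*+z$ therefore differs from $\cL_*$ by $o(1)$ as a map $\cX_J\to\cY_J$, for each $J$, where
\[
\gamma=1+\chi\,\frac{\alpha\ep^2Y_2}{1-\alpha\ep^2Y_2}.
\]
Next, $\cL V_*=O(\ep^4\jt^2)$, because $\delta_j=O(\ep^2)$. On the support of $\chi$, the nonlinear terms of $\cM_0(V_*)$ are $O(\ep^4\jt^3)$. Those of $\cM(V_*)$ differ from them by $O(\ep|\mathbf jV_*|^2)=O(\ep^4\jt^3)$. Thus $\|\tM(V_*)\|_{\cY_3}\le C\ep^4$. Lemma~\ref{lem:linear} and the contraction principle give existence, uniqueness and continuity. Applying the lemma to the difference of two solutions gives $(i)$.

For $(ii)$, the matrix $(\chi_0K_i,K_j)$ is positive definite, which gives the first claim. Now pair the equation with $K_j$. The term $\cL V_{\xi,\fe}$ contributes $\delta_j(V_*,K_j)$, and $\fe$ contributes $O(\ep^5)$. The function $\ep^{-4}\chi(\cM-\cL)(V_{\xi,\fe})$ is bounded by $C\jt^4$ and converges locally to $Q_0(\alpha Y_2+\psi Y_1)$, where $\psi=\sum\theta_j\psi_j$ is linear. It remains to project this function onto the $K_j$ in the limit.

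The $\alpha^2$ term is $\frac12\alpha^2\sa(\partial_tY_2)^2$, which is independent of $\omega$. Expanding in Laguerre or Hermite polynomials, its $Y_2$-coefficient is $2\Theta\alpha^2$. The terms quadratic in $\psi$ are even in $\omega$. Their average over $S$ is a multiple of $\sa$, since $\psi\Delta_S\psi+|\nabla\psi|^2$ has mean zero. In the limit $\sa$ is affine in $t$, so these terms contribute nothing. The mixed term is $\alpha\psi(\sa\,\partial_tY_2-tY_2)$. It has mean zero on $S$. It is also orthogonal to $Y_1=t$, because integration by parts gives $(\sa\,\partial_tY_2,t)=(-\mathcal DY_2,t^2/2)=(Y_2,t^2)$. This proves $(ii)$.
\end{proof}

We need two families of barriers. In the first, $G$ may take any value up to its maximum.

\begin{lemma}\label{lem:barriers}
Suppose that $t\ge t_1/4$.
\begin{enumerate}[$(i)$]
\item Let $\phi(t)>0$ satisfy $|t\phi_t|+|t^2\phi_{tt}|\le C\phi$. On $\{G=\phi\}$ we have
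\[
\cH[\phi-G]=2\phi-t\phi_t+\tfrac2mn_F^2+O\big((\ep+t^{-1})\phi\big),\qquad0\le\tfrac2mn_F^2\le(4+o(1))\phi.
\]
\item Let $V=V_{\xi,\fe}$, and let $\zeta$ be a positive linear combination of powers $t^J$, with $4\le J\le J_0$ and $J_0$ fixed. At each point where $\zeta\le\ep^{1/10}$ or $t\ge2t_3$,
\[
\tM(V+\zeta)<\tM(V)<\tM(V-\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be the direction of $\nabla G$, or any unit vector where $\nabla G=0$. We claim that
\begin{equation}\label{eq:convex}
-\Delta_fG+\nabla^2G(e,e)=(2+O(\ep))G\qquad\text{on }\{G\ge0\}.
\end{equation}
On $\{G\ge\frac12\}$ this follows from $G=1-|x|^2/m+O(\ep)$. On $\{0\le G\le\frac12\}$ the left side is the value of $\cM$ on a constant function. That value vanishes at $0$ and is $O(\ep)$-close in $C^1$ to $2G$. This proves the claim.

The $X$-component of $n$ is $\pm\sqrt{1-n_F^2}\,e$. So the terms of $\cH[\phi-G]$ that come from $G$ equal $(2+O(\ep))G+(\frac2m+O(\ep))n_F^2$. By~\eqref{eq:fibre}, the terms that come from $\phi$ equal $-t\phi_t+O((\ep+t^{-1})\phi)$. Finally, $n_F^2\le C\phi^2/t$ where $\phi\le\frac12$, and $n_F^2\le1$ everywhere. This proves $(i)$.

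In $(ii)$, the jets of $V\pm\sigma\zeta$, $0\le\sigma\le1$, are $o(1)$ wherever $\chi\ne0$, and $|\mathbf j\zeta|\le C\zeta$. The linearization of $\tM$ at these functions therefore sends $\zeta$ to $(\Delta_F+2)\zeta+o(\zeta)\le-\zeta$.
\end{proof}

\subsection{Analysis of the cap equation}

For a graph $\varrho=U(x)$ we have $\cH[U-\varrho]=\cQ U+h_1b(U)$, where
\[
\cQ U=\Delta_fU-\frac{\nabla^2U(\nabla U,\nabla U)+\frac12\langle\nabla h_1,\nabla U\rangle}{h_1+|\nabla U|^2}.
\]
We will solve this equation on the ball $\Omega=\{G\ge\alpha_*\ep^2t_1^2\}$.

Each tube $V=V_{\xi,\fe}$ satisfies $\partial_tV\ge c\ep^2t$ for $t_1/4\le t\le t_3$. That part of the tube is therefore a graph $\varrho=U_V(x)$. Its domain contains $\partial\Omega$, over which $t\in[t_1/2,2t_1]$. It also contains the annulus
\[
\mathcal A=\Big\{\tfrac1{16}\le\frac G{\alpha_*\ep^2t_2^2}\le16\Big\},
\]
over which $t$ covers a neighbourhood of $[t_2/2,2t_2]$. We write $V^0=V_{\xi,0}$ and $U^0=U_{V^0}$. By interior elliptic estimates, each $C^j(\mathcal A)$ norm of $U^0$ is bounded by a fixed power of $1/\ep$.

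Define $U_+$ on $\Omega$ by requiring its graph to be
\[
\{G=\phi_+(t)\},\qquad\phi_+=(\alpha_*-2\eta)\ep^2t^2(1+t^{-1/10}).
\]
By~\eqref{eq:room}, $t\le C/\ep$ and $s\le1-c$ on this graph. In particular $b(U_+)\le C/\ep$. Since $2\phi_+-t\partial_t\phi_+\ge ct^{-1/10}\phi_+$, Lemma~\ref{lem:barriers}$(i)$ gives
\[
\cQ U_++h_1b(U_+)<0.
\]
Also $U_+>U_V$ on $\partial\Omega$, for every tube $V$. As $b$ is increasing, we can choose a smooth function $\tilde b\ge0$ on $\Omega\times\bR$, with bounded derivatives, such that
\begin{equation}\label{eq:btilde}
\tilde b(x,\varrho)=b(\varrho)\ \text{ if }t\ge t_1/4\text{ and }\varrho\le U_+(x),\qquad\cQ U_++h_1\tilde b(x,\varrho)<0\ \text{ for all }(x,\varrho).
\end{equation}

\begin{lemma}\label{lem:apriori}
Fix $L$, let $\varphi$ range over a bounded subset of $C^3(\partial\Omega)$, and let $\sigma\in[0,1]$. The $C^{2,3/4}$ solutions of
\[
\cQ U+\sigma h_1\tilde b(x,U)=0\ \text{ in }\Omega,\qquad U=\sigma\varphi\ \text{ on }\partial\Omega
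\]
form a bounded subset of $C^{2,3/4}(\Omega)$.
\end{lemma}

\begin{proof}
Constants here may depend on $L$. Extend $\varphi$ with support near $\partial\Omega$. By~\eqref{eq:convex}, the functions $\sigma\varphi\pm\Lambda(G-\alpha_*\ep^2t_1^2)$ are upper and lower barriers for large $\Lambda$. They bound $|U|$ in $\Omega$ and $|\nabla U|$ on $\partial\Omega$.

For the interior gradient bound we follow Korevaar~\cite{Ko}. The field $\partial_\varrho$ is Killing for $g_X+h_1^{-1}d\varrho^2$, and it preserves the weight $e^{-f}h_1^{1/2}$. Its normal component along the graph is $1/w$, where $w=(h_1+|\nabla U|^2)^{1/2}$. The mean curvature of the graph with respect to this weight is $\sigma h_1\tilde b/w$. Let $\widehat\Delta$ and $\widehat\nabla$ be the weighted Laplacian and the gradient on the graph. The Jacobi equation for $1/w$ gives
\[
\widehat\Delta\log w\ge|\widehat\nabla\log w|^2-C|\widehat\nabla\log w|-C.
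\]
Moreover $|\widehat\Delta\varrho|\le C$, and $c\le|\widehat\nabla\varrho|\le C$ where $w$ is large. At an interior maximum of $\log w+\Lambda\varrho$ where $w$ is large, we would get $0\ge c^2\Lambda^2-C\Lambda-C$. This is false for large $\Lambda$, so $w$ is bounded. The global H\"older gradient estimate~\cite[Theorem 13.7]{GT} and Schauder estimates complete the proof.
\end{proof}

The next proposition says that a cap follows the source-free tube to all orders.

\begin{proposition}\label{prop:cap}
Fix $M$. Let $V=V_{\xi,\fe}$, and let $U$ solve
\[
\cQ U+h_1\tilde b(x,U)=0\ \text{ in }\Omega,\qquad U=U_V\ \text{ on }\partial\Omega.
\]
Then the graph $\mathcal S$ of $U$ is minimal and lies in $\{t\ge t_1/2,\ s<1\}$. Moreover,
\[
|G-V^0|\le\ep^M\ \text{ on }\mathcal S\cap\{t\le8t_2\},\qquad\|U-U^0\|_{C^{2,3/4}(\mathcal A)}\le\ep^M.
\]
\end{proposition}

\begin{proof}
Since $\tilde b\ge0$, the minimum of $U$ is attained on $\partial\Omega$. By~\eqref{eq:btilde}, $U-U_+$ has no interior maximum, so $U\le U_+$. Hence $\tilde b(x,U)=b(U)$, and $\mathcal S$ is minimal.

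Lemma~\ref{lem:barriers}$(i)$ gives $\cH[\sigma t^8-G]<0$ on $\{G=\sigma t^8\}$, for every $\sigma>0$. By the touching principle, $G/t^8$ attains its maximum over $\mathcal S$ on the boundary. Thus
\[
G\le C\ep(t/t_1)^8\le C\ep^{1/5}\qquad\text{on }\mathcal S\cap\{t\le t_3\}.
\]
In particular, $|G-V^0|\le\ep^{1/10}$ there.

Let $M'$ be a large integer, put $J=20(M'+1)$, and set
\[
\zeta=\ep^{M'}(t/t_1)^4+(t/t_3)^J.
\]
On $\partial\mathcal S$, Proposition~\ref{prop:tube}$(i)$ gives $|G-V^0|=|V-V^0|\le C_J(t_1/t_2)^J\le\zeta$. The inequality $|G-V^0|\le\zeta$ also holds where $t=t_3$. Since $\cM(V^0)=0$ for $2\le t\le t_3$, Lemma~\ref{lem:barriers}$(ii)$ and the touching principle rule out a positive interior maximum of $|G-V^0|/\zeta$. Hence
\begin{equation}\label{eq:close}
|G-V^0|\le\zeta\le\ep^{M'-1}\qquad\text{on }\mathcal S\cap\{t\le8t_2\}.
\end{equation}
Because $U\le U_+$, this covers the part of $\mathcal S$ over a neighbourhood of $\mathcal A$.

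It remains to estimate derivatives. Extend the unit normal of $\mathcal S$ by translation in $\varrho$. Its divergence for the metric $g_X+h_1^{-1}d\varrho^2$ is at most $C/\ep$ in absolute value. By the divergence theorem, the subgraph of $U$ minimizes perimeter up to a volume term with coefficient $C/\ep$. Now dilate by $\ep^{-10}$ about any point of $\mathcal S$ near $\mathcal A$. The dilated subgraphs are almost minimizing with constants tending to zero, and by~\eqref{eq:close} they converge to a half-space. De Giorgi's regularity theorem for almost minimizers~\cite{Ta} states that the boundaries of such a sequence converge as $C^{1,1/4}$ graphs. By Schauder estimates the convergence is smooth.

At this scale, $\mathcal S$ and the graph of $V^0$ are therefore solutions of the same equation, with uniformly bounded derivatives. Linear Schauder estimates bound their difference in $C^3$ by its supremum. Undoing the dilation and returning to graphs over $X$ costs a power of $1/\ep$ that does not depend on $M'$. Taking $M'$ large completes the proof.
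\end{proof}

\section{Proof of the main theorems}

The tube prescribes the boundary values of the cap, and the cap acts on the tube through the source $\fe$. We match the two by a single fixed point argument.

\begin{proposition}\label{prop:main}
Along any sequence satisfying~\eqref{eq:H}, the product~\eqref{eq:type} embeds as a minimal hypersurface of the round sphere for all large $L$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the source determined by a cap.}
Let $\xi\in\mathcal B$ and $U\in C^{2,3/4}(\Omega)$. Let $\tilde U$ be the radial retraction of $U|_{\mathcal A}$ onto the ball of radius $\ep^M$ about $U^0$ in $C^{2,3/4}(\mathcal A)$. If the constant $M$ is large, then for $t_2/2\le t\le2t_2$ the graph of $\tilde U$ is a graph $G=\tilde V(\omega,t)$ with $\|\tilde V-V^0\|_{C^{2,3/4}}\le\ep^{10}$. We fix such an $M$.

Choose cutoffs $\chi_1(t)$ and $\chi_2(t)$ with $\chi_1=0$ for $t\le\frac34t_2$ and $\chi_1=1$ for $t\ge t_2$, and with $\chi_2=1$ for $t\le t_2$ and $\chi_2=0$ for $t\ge\frac32t_2$. On $\{t\ge t_2/2\}$ define
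\[
\hat V=V^0+\chi_2(\tilde V-V^0),\qquad\fe=\chi_1\tM(\hat V).
\]
Since $\tM(V^0)=0$ there, $\fe$ is an admissible source. It depends continuously on $(\xi,U)$ in $\cY_0$, because $\cY_0$ uses the smaller H\"older exponent $\frac12$.

\smallskip\noindent\textbf{Step 2: the fixed point.}
Let $V=V_{\xi,\fe}$. Freeze the coefficients of $\cQ$ at $U$, and let $U^\sharp$ solve the resulting linear equation with right side $-h_1\tilde b(x,U)$ and boundary values $U_V$. For fixed $L$, these boundary values are bounded in $C^3$, since $\fe=0$ near $t=t_1$. So $(\xi,U)\mapsto U^\sharp\in C^{2,3/4}(\Omega)$ is continuous and compact. By Lemma~\ref{lem:apriori}, there is a $\Lambda$ such that $U=\sigma U^\sharp$ with $\sigma\in[0,1]$ implies $\|U\|_{C^{2,3/4}}<\Lambda$.

Put
\[
\xi^\sharp=\xi-\operatorname{diag}(4\kappa,\bar\delta_1,\dots,\bar\delta_{m+1})^{-1}\,\mathcal R(\xi,\fe).
\]
By Proposition~\ref{prop:tube}$(ii)$,
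\[
\xi^\sharp=\big(\alpha_*-(\alpha-\alpha_*)^2/\alpha_*,\ 0\big)+o(1)\in\mathcal B.
\]
Apply Schauder's fixed point theorem on $\mathcal B\times\{\|U\|\le\Lambda\}$ to the map that sends $(\xi,U)$ to $\xi^\sharp$ and to the radial retraction of $U^\sharp$ onto that ball. At a fixed point, $U=\sigma U^\sharp$ with $\sigma\in(0,1]$, and $\sigma<1$ would force $\|U\|=\Lambda$. So $U=U^\sharp$. Also $\mathcal R(\xi,\fe)=0$, which means that $\tM(V)=\fe$.

\smallskip\noindent\textbf{Step 3: the two pieces agree.}
By Proposition~\ref{prop:cap}, the graph $\mathcal S$ of $U$ is minimal and $\tilde U=U$ on $\mathcal A$. Moreover, $\mathcal S\cap\{t_2/2\le t\le t_2\}$ is the graph of $\hat V$. Hence $\fe=0$ for $t\le t_2$, and
\[
\tM(\hat V)=\fe=\tM(V)\qquad\text{for }t\ge t_2/2.
\]
Join $\mathcal S\cap\{t\le t_2\}$ to $S\times\{t\ge t_2/2\}\subset S\times F$ along their overlap. This gives a compact manifold whose only boundary is $\partial\mathcal S$. Consider the function equal to $(G-V)/t^4$ on the first piece and to $(\hat V-V)/t^4$ on the second. It vanishes on the boundary, and its numerator is at most $\ep^{1/10}$ in absolute value where $t\le2t_3$. A positive maximum or a negative minimum would contradict Lemma~\ref{lem:barriers}$(ii)$. On the first piece this follows from the touching principle, and on the second from the ellipticity of $\tM$. So the function vanishes identically, and $U=U_V$ near $\partial\Omega$.

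Take the union of $\mathcal S$ and the part of the graph of $V$ between $\{s=0\}$ and $\partial\mathcal S$. This is a closed minimal hypersurface of class $C^2$, hence smooth. On the second piece, away from its boundary, either $t<t_1/4$ or $x\notin\Omega$. So the two pieces meet only along $\partial\mathcal S$, and the union is embedded. It is a capped tube, and by Section~\ref{sec:topology} it has the diffeomorphism type~\eqref{eq:type}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose not. Then there is a sequence of counterexamples with $p=\min\{p,q,r\}\to\infty$. For $d=1$, the hypersurface $\Sigma$ of Lemma~\ref{lem:spectrum} already gives the embedding, so we may assume $d\ge2$. Take
\[
k=3,\qquad l=d-1,\qquad L=p+l,\qquad p_2=q,\qquad p_3=r.
\]
Then $L/p_2$ and $L/p_3$ are at most $1.7$, and $\lambda\le0.7$. Pass to a subsequence along which the quantities in~\eqref{eq:H} converge and $l$ is constant or tends to infinity. By Lemma~\ref{lem:spectrum}$(i)$,
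\[
0.7125=\frac98-\frac3{32}(1+3.4)\le\kappa\le\frac98,\qquad\bar\delta_j\le\frac{41\cdot1.7-78}{84}<0.
\]
So $\lambda_\infty<\min\{\kappa,1/\kappa\}$, and~\eqref{eq:H} holds. Proposition~\ref{prop:main} gives a minimal $\bS^d\times\bS^p\times\bS^q\times\bS^r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose not. Then there is a sequence of counterexamples with $q_1\to\infty$, $d/q_1\to0$ and $q_1/q_i\to0$ for $i\ge2$. The case $d=k-2$ is covered by Lemma~\ref{lem:spectrum}. Otherwise take $l=d-k+2$, $L=q_1+l$ and $p_i=q_i$ for $i\ge2$. By Lemma~\ref{lem:spectrum}$(ii)$, a subsequence satisfies~\eqref{eq:H} with $\lambda_\infty=0$. Proposition~\ref{prop:main} gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Up to a set of density zero, the dimension vectors in Theorem~\ref{thm:many} are the lattice points of a nonempty open cone. For four independent uniform variables on $[0,1]$, the ratio of the smallest to the second smallest is again uniform on $[0,1]$. So the vectors covered by Theorem~\ref{thm:four}, in all their orderings, have density $\frac7{10}$.
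\end{proof}

The construction needs a profile of dimension $m\ge1$, and so it produces at least four factors. It also needs the two singular orbits in $\bS^L$ to lie at different distances from the centre of the tube, which excludes equal dimensions. Whether $\bS^p\times\bS^q\times\bS^r$ embeds minimally for all $p,q,r$ remains open, as does the question of Hsiang--Hsiang~\cite{HH} on minimal hypertori in higher dimensions.

\end{document}
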